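\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\id}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\capac}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pvis}{P_{\mathrm{vis}}}
\newcommand{\remark}{\medskip\noindent\textbf{Remark. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Short proofs of the visibility theorems for Brownian interlacements and Brownian excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}
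\maketitle

\begin{abstract}
We give short proofs of both main theorems of Elias and Tykesson \cite{ET}, each in a stronger form. For Brownian interlacements, the bounds on the visibility follow from one test measure and one dilation, and are sharp for $d\ge4$. For the Brownian excursion process in the unit disc at level $\alpha$, inclusion--exclusion shows that the probability of visibility to infinity is exactly $\max(1-4\alpha/\pi,0)$. This gives the critical value $\pi/4$ and the behaviour at criticality without any covering theorem.
\end{abstract}

\section{Introduction}

This paper concerns how far one can see through two random sets made of Brownian paths: the Brownian interlacements in $\R^d$, $d\ge3$, and the Brownian excursion set in the unit disc. Elias and Tykesson \cite{ET} proved one main theorem for each. We describe the two in turn, together with the steps that become simpler here.

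The Brownian interlacements of Sznitman \cite{Sz} are a Poisson cloud of doubly infinite Brownian paths, each thickened to radius $\rho$. Let $f(r)$ be the probability that the origin sees to distance $r$ in a prescribed direction, and $\pvis(r)$ the probability that it does so in at least one direction. By \cite{ET}, the ratio $\pvis(r)/f(r)$ is at most of order $r^{2(d-1)}$ for $d\ge3$, and at least of order $r^{d-1}$ for $d\ge4$. Mu and Sapozhnikov \cite{MS1} later found the true order, which is $r^{2(d-1)}$ for $d\ge4$ and $(r/\log r)^4$ for $d=3$. Theorem~\ref{t.euclid} contains the bounds of \cite{ET}, and the sharp lower bound of \cite{MS1} for $d\ge4$. We do not treat the logarithmic refinement in $d=3$.

Like \cite{ET,MS1}, and \cite{BJST} before them, we use first and second moments. The work lies in two comparisons of capacities, and these are what we simplify. The lower bound requires the capacity of a union of two cylinders. In \cite{ET} this is handled by cutting the cylinders into balls and summing a two-ball estimate. In \cite{MS1} two ranges of angles are treated separately, one of them by steering Brownian motion through corridors. Here we insert the average of the two equilibrium measures into the definition of capacity. For the upper bound, both papers decrease the radius of a cylinder and control the loss of capacity through escape probabilities. Here we shrink the whole cylinder, so that scaling gives the loss exactly.

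The Brownian excursion process is a Poisson cloud, of intensity $\alpha$, of Brownian paths in the unit disc with both ends on the boundary. The second theorem of \cite{ET} says that an unobstructed radius exists with positive probability if and only if $\alpha<\pi/4$. Its proof finds the intensity of the shadows cast on the circle, orders the shadows by length, estimates the $n$th length, applies Shepp's covering criterion \cite{Sh1}, and ends with a resampling argument. We keep only the first step. An elementary identity for a circle cut into $n$ cells replaces the rest. It treats all $\alpha$ at once and yields the exact probability (Theorem~\ref{t.exc}), a formula that we have not found in the literature.

Some words on the history of the ideas. Visibility problems go back to P\'olya \cite{Po}; see \cite{BJST} for the hyperbolic plane. Covering by Poisson intervals, including the threshold in the scale invariant case, is due to Mandelbrot \cite{Ma} and Shepp \cite{Sh2}, and the version on the circle is studied in \cite{CT}. Inclusion--exclusion was applied to circle covering by Stevens \cite{St}. Our product formula \eqref{e.product} is a discrete, cyclic form of the renewal property of the uncovered set \cite{Ma,FFS}.

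Section~\ref{s.prel} defines the models, lists the standard facts that we use and states the theorems. Section~\ref{s.cap} contains two capacity estimates, from which Theorem~\ref{t.euclid} is deduced in Section~\ref{s.euclid}. Section~\ref{s.exc} proves Theorem~\ref{t.exc}.

We write $B(t)$ for the closed ball of radius $t$ about the origin, $S^{d-1}$ for the unit sphere, $[x,y]$ for a line segment and $A^t$ for the closed $t$-neighbourhood of $A$. Constants $c,c',c''\in(0,\infty)$ depend only on $d$, $\rho$ and $\alpha$, and may differ between occurrences.

\section{Preliminaries}\label{s.prel}

\subsection{Brownian interlacements}

Let $d\ge3$ and let $G(z,z')=c_d|z-z'|^{2-d}$ be the Green function of Brownian motion. The capacity of a compact set $K$ is defined by
\begin{equation}\label{e.cap}
\frac1{\capac(K)}=\inf_\lambda\iint G(z,z')\,\lambda(\id z)\lambda(\id z'),
\end{equation}
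where $\lambda$ ranges over probability measures on $K$. In particular, $\capac(tK)=t^{d-2}\capac(K)$ for $t>0$.

We use two textbook facts; see \cite[Chapters 3 and 8]{MP} or \cite[Chapter 3]{PS}. First, let $K$ be compact and convex with non-empty interior. Its equilibrium measure $e_K$ lives on $\partial K$, has mass $\capac(K)$, is invariant under the isometries preserving $K$, and satisfies
\begin{equation}\label{e.pot}
\int G(z,z')\,e_K(\id z')=h_K(z):=P_z(\text{Brownian motion visits }K),\qquad z\in\R^d.
\end{equation}
Note that $h_K=1$ on $K$. Second, Brownian motion in $\R^k$, $k\ge3$, started at distance $s\ge\rho$ from the origin visits $B(\rho)$ with probability $(\rho/s)^{k-2}$.

Fix $\alpha,\rho>0$. The union of the interlacement trajectories at level $\alpha$ is a random closed set $\I$, whose law is determined by
\begin{equation}\label{e.law}
\Pm(\I\cap K=\emptyset)=\e^{-\alpha\capac(K)},\qquad K\text{ compact},
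\end{equation}
see \cite{Sz}. The vacant set is $\V=\R^d\setminus\I^\rho$. For $r>0$ and $x\in S^{d-1}$ put
\[
K_x=[0,rx]^\rho,\qquad \kappa=\kappa(r)=\capac(K_x).
\]
The segment $[0,rx]$ lies in $\V$ exactly when $\I$ misses $K_x$. Thus
\[
f(r)=\e^{-\alpha\kappa},\qquad \pvis(r)=\Pm(\I\cap K_x=\emptyset\text{ for some }x\in S^{d-1}).
\]

\subsection{Results for the Brownian interlacements}

\begin{thm}\label{t.euclid}
For all sufficiently large $r$,
\begin{align}
\pvis(r)&\le c'\,r^{2(d-1)}f(r),\qquad d\ge3,\label{e.upper}\\
\pvis(r)&\ge c\,r^{2(d-1)}f(r),\qquad d\ge4.\label{e.lower}
\end{align}
\end{thm}

The theorem in \cite{ET} is the same statement with the smaller factor $r^{d-1}$ in \eqref{e.lower}.

\subsection{Brownian excursions in the unit disc}

Let $\D$ be the open unit disc, and let $P_{\sigma_s}$ be the law of planar Brownian motion started uniformly on $\partial B(s)$ and stopped on $\partial\D$. The excursion measure, normalized as in \cite{ET}, is
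\[
\mu=\lim_{\epsilon\downarrow0}\frac{2\pi}{\epsilon}P_{\sigma_{1-\epsilon}},
\]
see \cite[Section 5.2]{La}. It is a rotation invariant $\sigma$-finite measure on continuous paths $w:[0,T_w]\to\overline\D$ that lie on $\partial\D$ exactly at the times $0$ and $T_w$. We use the definition in its usual local form:
\begin{itemize}
\item[(L)] For $\delta>0$, the excursions that visit $B(\e^{-\delta})$ have mass $2\pi/\delta$. Under the normalized measure on them, the path from its first visit onwards has law $P_{\sigma_{\exp(-\delta)}}$.
\end{itemize}
This is the strong Markov property, together with the fact that $B(\e^{-\delta})$ is visited with $P_{\sigma_{1-\epsilon}}$-probability $-\log(1-\epsilon)/\delta$.

Under $\Pm_\D$, take a Poisson process of excursions with intensity $\alpha\mu$. Visibility to infinity is the event $V_\infty^\alpha$ that some radius $[0,\e^{i\theta})$ meets none of these excursions.

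\subsection{Results for the Brownian excursion process}

\begin{thm}\label{t.exc}
For every $\alpha>0$,
\[
\Pm_\D(V_\infty^\alpha)=\max\Big(1-\frac{4\alpha}{\pi},\,0\Big).
\]
In particular, this probability is positive for $\alpha<\pi/4$ and zero for $\alpha\ge\pi/4$.
\end{thm}

The last sentence is the theorem in \cite{ET}.

\section{Preliminary results for the Euclidean case}\label{s.cap}

Abbreviate $e_x=e_{K_x}$ and $h_x=h_{K_x}$. The first lemma is classical \cite{PS}. We include a proof by integration along the axis, as in \cite[Lemma 2.1]{MS2}.

\begin{lem}\label{l.one}
Let $r\ge1$. Then $\kappa\le c'r$ for $d\ge3$, and $\kappa\ge cr$ for $d\ge4$.
\end{lem}

\begin{proof}
Since $h_x=1$ on $[0,rx]$, \eqref{e.pot} gives
\[
r=\int_{\partial K_x}\Big(\int_0^rG(sx,z)\,\id s\Big)e_x(\id z).
\]
If $tx$ is the point of $[0,rx]$ nearest to $z\in\partial K_x$, then $\max(\rho,|s-t|)\le|z-sx|\le\rho+|s-t|$ for $s\in[0,r]$. So the inner integral is at least $c$, and for $d\ge4$ it is at most $c'$.
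\end{proof}

\begin{lem}\label{l.two}
Let $d\ge4$ and $r\ge c'$. If $x,y\in S^{d-1}$ make an angle $\theta\le\pi/2$, then
\[
\capac(K_x\cup K_y)\ge\kappa+c\,r\min(r\theta,1).
\]
\end{lem}

\begin{proof}
Put $D=\int(1-h_y)\,\id e_x\in[0,\kappa]$. By \eqref{e.pot}, the double integral in \eqref{e.cap} for $\lambda=(e_x+e_y)/(2\kappa)$ equals $(\kappa+\kappa+2(\kappa-D))/(4\kappa^2)$. Hence
\begin{equation}\label{e.gain}
\capac(K_x\cup K_y)\ge\frac{\kappa}{1-D/(2\kappa)}\ge\kappa+\frac D2 .
\end{equation}
To bound $D$, write $y=x\cos\theta-u\sin\theta$ with a unit vector $u\perp x$. As in \cite{MS1}, consider the far part of the side of $K_x$ that faces away from $y$,
\[
A=\{tx+\rho v:\ r/2\le t\le r,\ v\in S^{d-1},\ v\perp x,\ \langle v,u\rangle\ge1/2\}.
\]
By \eqref{e.pot} at the points $0$ and $rx$, each hemispherical end of $\partial K_x$ has $e_x$-mass at most $\rho^{d-2}/c_d$. By symmetry under $t\mapsto r-t$ and under rotations about the axis, $A$ carries at least a fixed fraction of the remaining mass. So $e_x(A)\ge cr$ for large $r$, by Lemma~\ref{l.one}.

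Now let $z=tx+\rho v\in A$ and $r\ge3\rho$. Then $-\rho\le\langle z,y\rangle\le t-\frac\rho2\sin\theta$, and the last expression lies in $[\rho,t]$. Thus $\langle z,y\rangle^2\le t(t-\frac\rho2\sin\theta)$, and
\[
\dist(z,\R y)^2=t^2+\rho^2-\langle z,y\rangle^2\ge\rho^2+\tfrac14\rho r\sin\theta .
\]
If Brownian motion visits $K_y$, its projection on the $(d-1)$-dimensional space $y^\perp$ visits $B(\rho)$. Therefore
\begin{equation}\label{e.proj}
h_y(z)\le\Big(\frac{\rho}{\dist(z,\R y)}\Big)^{d-3}\le\Big(1+\frac{r\sin\theta}{4\rho}\Big)^{-1/2}\le1-c\min(r\theta,1).
\end{equation}
It follows that $D\ge cr\min(r\theta,1)$, and \eqref{e.gain} gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{t.euclid}}\label{s.euclid}

\subsection{The lower bound}

Let $d\ge4$ and let $r$ be large. Let $Y$ be the surface measure of the set of $x\in S^{d-1}\cap[0,\infty)^d$ with $\I\cap K_x=\emptyset$, so that $\E Y=cf(r)$. Two directions $x,y$ in this orthant make an angle $\theta\le\pi/2$. By \eqref{e.law} and Lemma~\ref{l.two}, $\I$ misses $K_x\cup K_y$ with probability at most $f(r)(\e^{-cr^2\theta}+\e^{-cr})$. Integrating over $y$ in polar coordinates about $x$,
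\[
\E Y^2\le c'f(r)\int_0^{\pi/2}\big(\e^{-cr^2\theta}+\e^{-cr}\big)\theta^{d-2}\,\id\theta\le c''r^{-2(d-1)}f(r).
\]
By Cauchy--Schwarz, $\pvis(r)\ge\Pm(Y>0)\ge(\E Y)^2/\E Y^2\ge cr^{2(d-1)}f(r)$. \qed

\remark For the factor $r^{d-1}$ of \cite{ET}, the set $A$ is unnecessary. At least half the mass of $e_x$ lies in $\{z:\langle z,x\rangle\ge r/2\}$. If $r\sin\theta\ge6\rho$, this part of $K_x$ is at distance at least $2\rho$ from $\R y$, so $h_y\le1/2$ on it and $D\ge\kappa/4$. The remaining pairs of directions have measure at most $cr^{-(d-1)}$.

\subsection{The upper bound}

Let $d\ge3$, $r\ge2$ and $\gamma=1-1/r$. For $x,y\in S^{d-1}$,
\[
|x-y|\le\rho/r^2\quad\Longrightarrow\quad\gamma K_x\subset K_y .
\]
Indeed, a point of $\gamma K_x$ is within $\gamma\rho=\rho-\rho/r$ of some $tx$ with $0\le t\le r$, and $|tx-ty|\le\rho/r$.

Choose a $\rho/r^2$-net of $S^{d-1}$ with at most $cr^{2(d-1)}$ points. If $\I$ misses some $K_y$, then it misses $\gamma K_x$ for some $x$ in the net. By \eqref{e.law}, scaling and the inequality $\gamma^{d-2}\ge1-(d-2)/r$,
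\[
\pvis(r)\le cr^{2(d-1)}\e^{-\alpha\gamma^{d-2}\kappa}\le cr^{2(d-1)}f(r)\,\e^{\alpha(d-2)\kappa/r}.
\]
The last factor is bounded, by Lemma~\ref{l.one}. \qed

\section{Visibility for Brownian excursions in the unit disc}\label{s.exc}

We first identify the shadows of the excursions, and then compute the probability that they cover the circle.

Planar Brownian motion does not hit points, so by (L), $\mu$-almost every excursion avoids the origin. Write $w(t)=|w(t)|\e^{2\pi i\phi(t)}$ with $\phi$ continuous, and let $[\xi,\xi+\ell]$ be the range of $\phi$, choosing the branch for which $\xi\in[0,1)$. We allow $\ell>1$. The next lemma is essentially the shadow computation of \cite{ET}, where the use of the logarithm and of the range of Brownian motion is credited to K.~Burdzy. We give a condensed proof.

\begin{lem}\label{l.shadow}
The image of $\mu$ under $w\mapsto(\xi,\ell)$ is $\frac4\pi\ell^{-2}\,\id\xi\,\id\ell$ on $[0,1)\times(0,\infty)$.
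\end{lem}

\begin{proof}
Let $\ell_\delta$ be the length of the range of $\phi$ after the first visit to $B(\e^{-\delta})$, with $\ell_\delta=0$ if there is no visit. Then $\ell_\delta\uparrow\ell$ as $\delta\downarrow0$.

Let $N$ be standard normal, and let $R$ be the length of the range of an independent linear Brownian motion during $[0,1]$. By the reflection principle, $ER=2E|N|=2\sqrt{2/\pi}$. Under the law in (L), the path $\log|w|+2\pi i\phi$ is, by conformal invariance, a time change of a planar Brownian motion run until its real part has risen by $\delta$. That stopping time is distributed as $\delta^2/N^2$ and is independent of the imaginary part. So $2\pi\ell_\delta$ is distributed as $\delta R/|N|$. In particular $\ell>0$ almost everywhere, and for $s>0$,
\[
\mu(\ell>s)=\lim_{\delta\downarrow0}\frac{2\pi}{\delta}P\Big(|N|<\frac{\delta R}{2\pi s}\Big)=\sqrt{\frac2\pi}\,\frac{ER}{s}=\frac4{\pi s}.
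\]
Here we conditioned on $R$ and used that $P(|N|<t)/t\uparrow\sqrt{2/\pi}$ as $t\downarrow0$. Finally, rotations preserve $\mu$ and $\ell$ and shift $\xi$ modulo $1$, so $\xi$ is uniform given $\ell$.
\end{proof}

Let $a>0$ and consider a Poisson process on $[0,1)\times(0,\infty)$ with intensity $a\ell^{-2}\,\id\xi\,\id\ell$. By an \emph{interval} we shall mean one of the open intervals $(\xi+k,\xi+k+\ell)$, where $(\xi,\ell)$ is a point of the process and $k\in\Z$. Let $O\subset\R$ be their union. The intervals starting in any half-open window of length $1$ again form a Poisson process with intensity $a\ell^{-2}\,\id\xi\,\id\ell$. Hence, for $b\in\R$, $0<s\le1$ and $t>0$,
\begin{equation}\label{e.reach}
\begin{split}
&P\big(\text{no interval starts in }[b-s,b)\text{ and ends beyond }b+t\big)\\
&\qquad=\exp\Big(-a\int_0^s\frac{\id v}{v+t}\Big)=\Big(\frac{t}{s+t}\Big)^a.
\end{split}
\end{equation}

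\begin{prop}\label{p.cover}
$P(O\neq\R)=\max(1-a,0)$.
\end{prop}

\begin{proof}
For $n\ge1$, call the cell $C_j=[j/n,(j+1)/n]$ \emph{free} if no single interval contains it. This depends only on $j$ modulo $n$. Let $p_n$ be the probability that some cell is free. If $O\ne\R$, there is a free cell for every $n$. If $O=\R$, there is none for large $n$, by Lebesgue's number lemma on $[0,1]$. Thus $p_n\to P(O\ne\R)$.

Put $q_m=(m+1)^{-a}$ for $m\ge0$. Given $J=\{j_1<\dots<j_k\}\subset\{1,\dots,n\}$, set $j_0=j_k-n$, and let $m_i=j_i-j_{i-1}$ be the cyclic gaps of $J$. We claim that
\begin{equation}\label{e.product}
P(C_j\text{ is free for all }j\in J)=q_{m_1}\cdots q_{m_k}.
\end{equation}
Let $F_i$ be the event that no interval starts in $[j_{i-1}/n,j_i/n)$ and ends beyond $(j_i+1)/n$. If $F_i$ fails, then $C_{j_i}$ is not free. Conversely, suppose that an interval contains a cell with index in $J$. Shift it by an integer so that it starts in $[j_{i-1}/n,j_i/n)$ for some $i$. It then contains a cell with index in $J+n\Z$, and this index is at least $j_i$, so $F_i$ fails. The event in \eqref{e.product} is therefore $F_1\cap\dots\cap F_k$. These events concern disjoint parts of one period, so they are independent, and $P(F_i)=q_{m_i}$ by \eqref{e.reach}. This proves \eqref{e.product}.

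A $k$-element subset of $\Z/n\Z$ with one marked element is specified by the position of that element and the sequence of gaps read from it. Inclusion--exclusion therefore gives
\[
p_n=\sum_{k=1}^n(-1)^{k-1}\,\frac nk\sum_{\substack{m_1+\dots+m_k=n\\ m_1,\dots,m_k\ge1}}q_{m_1}\cdots q_{m_k}.
\]
In terms of the formal power series $Q(z)=\sum_{m\ge0}q_mz^m$, this says that $\sum_{n\ge1}p_nz^n/n=\log Q(z)$. Differentiating, we get $zQ'(z)=Q(z)\sum_{n\ge1}p_nz^n$, that is, $nq_n=\sum_{j=1}^nq_{n-j}p_j$. Hence
\[
\frac{\sum_{j=1}^nq_{n-j}\,p_j}{\sum_{j=1}^nq_{n-j}}=\frac{n(n+1)^{-a}}{1+2^{-a}+\dots+n^{-a}} .
\]
The left side is a weighted average of $p_1,\dots,p_n$ in which each fixed $p_j$ has weight at most $q_{n-j}\to0$. So it tends to $\lim p_n=P(O\ne\R)$. The right side tends to $1-a$ if $a<1$, since the denominator is asymptotic to $n^{1-a}/(1-a)$. It tends to $0$ if $a=1$, since the harmonic series diverges, and also if $a>1$, since the numerator tends to $0$.
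\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.exc}]
By Lemma~\ref{l.shadow}, the pairs $(\xi,\ell)$ of the excursions form the Poisson process above, with $a=4\alpha/\pi$. The radius $[0,\e^{2\pi ib})$ meets an excursion if $b\in O$. It meets none if $b$ is neither in $O$ nor an endpoint of an interval. By Proposition~\ref{p.cover}, it only remains to check that almost surely all endpoints lie in $O$.

Letting $t\downarrow0$ in \eqref{e.reach} shows that $P(b\notin O)=0$ for each fixed $b$. The Mecke formula \cite[Theorem 4.1]{LP} states that $E\sum_{p\in\eta}g(p,\eta\setminus\{p\})=\int Eg(p,\eta)\,\Lambda(\id p)$ for a Poisson process $\eta$ with intensity $\Lambda$ and measurable $g\ge0$. So the expected number of pairs $(\xi,\ell)$ having an endpoint outside $O$ is at most
\[
\int_0^1\!\!\int_0^\infty\big(P(\xi\notin O)+P(\xi+\ell\notin O)\big)\,a\ell^{-2}\,\id\ell\,\id\xi=0.\qedhere
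\]
\end{proof}

\end{document}
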